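\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title[Generic injectivity of the multiplier spectrum]
{A short proof that the multiplier spectrum is generically injective}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ji and Xie proved that a generic complex rational map of degree $d\ge2$ is
determined up to conjugacy by its multipliers, and Zhang showed that periods
one and two suffice. We give a short, self-contained proof of both statements.
It is an induction on the degree, adding one fixed point at a time.
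\end{abstract}

\maketitle

\section{Introduction}

Let $\M_d$ be the space of M\"obius conjugacy classes of complex rational maps
of degree $d\ge2$. Write $f^n$ for the $n$th iterate of $f$, and $S_n(f)$ for
the multiset of multipliers of the $d^n+1$ fixed points of $f^n$. We always
regard a multiset of $N$ complex numbers as a point of $\C^N$, through its
elementary symmetric functions. Then each $S_n$ is a morphism on the
irreducible variety $\M_d$ \cite[Chapter~4]{Sil}. The \emph{multiplier spectrum
morphism} $\tau_d$ is $(S_1,\dots,S_n)$, with $n$ so large that its fibres are
those of the whole sequence $(S_1,S_2,\dots)$.

\begin{theorem}\label{main}
For every $d\ge2$ there is a nonempty Zariski open set $W\subset\M_d$ with the
following property. If $[f]\in W$, and $g$ is any rational map of degree $d$
with $S_1(g)=S_1(f)$ and $S_2(g)=S_2(f)$, then $g$ is conjugate to $f$. In
particular, $\tau_d^{-1}(\tau_d([f]))=\{[f]\}$ for all $[f]\in W$.
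\end{theorem}

\subsection*{Previous work}
McMullen \cite{McM} proved that $\tau_d$ has finite fibres outside the flexible
Latt\`es locus. Theorem~\ref{main} is due to Milnor \cite{Mil} for $d=2$ and to
Gotou \cite{Got} for $d=3$.

Generic injectivity of $\tau_d$ for all $d$ is the main theorem of Ji and Xie
\cite[Theorem~1.3]{JX}, and answers a question of McMullen and Poonen. Their
proof uses the results just quoted, Thurston rigidity, a dynamical
Andr\'e--Oort theorem, and work of Pakovich. A simplification by DeMarco and
Mavraki \cite[\S3.4]{JX} avoids arithmetic equidistribution, but still needs
bifurcation theory and Pakovich's results.

The statement for periods one and two was conjectured in \cite{JX} and proved
by Zhang \cite{Zha}, in every characteristic other than $2$. This is the most
elementary previous proof we know. Zhang lets $d$ fixed-point indices tend to
zero at once and expands the multipliers of the $2$-cycles to second order. The
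fixed points are recovered from the second coefficients by classifying the
factorizations of a matrix, and an extra solution is eliminated by explicit
calculation. A cluster identity and Hensel's lemma finish the argument.

\subsection*{What is new}
Our contribution is the proof. To a map $h$ of degree $m$ we add one fixed
point $s$ of small index $\eps$. The resulting map has \emph{old} $2$-cycles,
whose multipliers tend to those of $h$ and so determine $h$ by induction. It
also has $m$ \emph{new} $2$-cycles, whose multipliers have order $1/\eps$. Two
observations make this into a proof.
\begin{enumerate}
\item The leading coefficients of the new multipliers determine $s$, because a
rational function with three totally ramified points has degree one
(Lemma~\ref{theta}).
\item Any other map $g$ with the same multipliers must degenerate to the same
$h$. This is read off from the partial fraction expansion of $1/(x-g^2(x))$
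(Steps 2--4 of Section~\ref{induction}).
\end{enumerate}
Thus no second-order expansion is needed, and there is no configuration of
points to reconstruct. None of the results quoted above is used. The tools are
the implicit function theorem, Hurwitz's theorem on zeros, the Riemann--Hurwitz
formula, and Chevalley's theorem that morphisms send constructible sets to
constructible sets.

The normal form \eqref{nf} is classical. It was applied to this problem in
\cite{Zha}, which also has the general plan of excluding collisions of fixed
points and then using local injectivity. Induction on the degree by adding one
pole, and the asymptotics of Lemma~\ref{new} at a generic point, appear in
Gorbovickis's proof of the algebraic independence of multipliers
\cite[\S3]{Gor}. As in \cite{JX}, we work over $\C$. We do not discuss the
separate theorem for polynomials \cite{JX,Hug}.

\section{Coordinates}

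A fixed point of a rational map $F$ is \emph{simple} if its multiplier
$\lambda$ is not $1$. Its \emph{index} is then $1/(1-\lambda)$. The poles of
$1/(x-F(x))$ in $\C$ are the finite fixed points of $F$, with the same
multiplicities, and the residue at a simple one is its index. If
$F(\infty)=\infty$ and all fixed points are simple, this function vanishes at
$\infty$, so
\begin{equation}\label{pf}
\frac1{x-F(x)}=\sum_{p\in\C,\ F(p)=p}\frac{\operatorname{index}(F,p)}{x-p}.
\end{equation}
Conversely, take distinct $z_1,\dots,z_d\in\C$ and nonzero
$a_0,\dots,a_d\in\C$ with sum $1$, and define $f$ by
\begin{equation}\label{nf}
\frac1{x-f(x)}=\sum_{i=1}^d\frac{a_i}{x-z_i}.
\end{equation}
In lowest terms the right side is $A/Q$ with $Q=\prod(x-z_i)$. So $f=(xA-Q)/A$,
and the numerator has leading term $-a_0x^d$. Hence $f$ has degree $d$. Its
fixed points are $z_0=\infty,z_1,\dots,z_d$, with multipliers
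$\lambda_i=1-1/a_i$.

Let $X_d$ be the set of these maps, with their fixed points so numbered, for
which $z_1=0$, $z_2=1$, and all fixed points of $f^2$ are simple. In the
coordinates $(a_1,\dots,a_d,z_3,\dots,z_d)$ it is a Zariski open subset of
$\C^{2d-2}$. It contains $x^d$. Each $f\in X_d$ has exactly $\binom d2$ cycles
of period $2$, and $S_2(f)$ consists of $\lambda_0^2,\dots,\lambda_d^2$ and of
the multipliers of these cycles, each taken twice. So
\[
\sigma(f)=\bigl(a_1,\dots,a_d,\ \{\text{multipliers of the $2$-cycles of }f\}\bigr)
\]
is a morphism on $X_d$. Call $f\in X_d$ \emph{determined} if
$\sigma^{-1}(\sigma(f))=\{f\}$. The word \emph{generic} means ``in some
nonempty Zariski open set''.

\begin{proposition}\label{marked}
For every $d\ge2$, a generic $f\in X_d$ is determined.
\end{proposition}

\begin{proof}[Proposition~\ref{marked} implies Theorem~\ref{main}]
Let $f\in X_d$ be determined, and let $g$ have the same $S_1$ and $S_2$. All
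fixed points of $g$ and of $g^2$ are simple. Number those of $g$ so that their
indices are $a_0,\dots,a_d$, and conjugate the first three to $\infty,0,1$.
Then $g\in X_d$ by \eqref{pf}, and $\sigma(g)=\sigma(f)$. So $g=f$.

The same normalization applies to every map whose second iterate has only
simple fixed points, so the morphism $X_d\to\M_d$ is dominant. By Chevalley's
theorem, the image of a nonempty Zariski open set of determined maps contains a
nonempty Zariski open set $W$.
\end{proof}

Proposition~\ref{marked} is trivial for $d=2$, since $a_1,a_2$ are the
coordinates of $X_2$. We fix $m\ge2$ and pass from degree $m$ to degree $m+1$.

\section{Three lemmas}

For a rational map $h\ne\mathrm{id}$ and $s,\eps\in\C$, define $h[s,\eps]$ by
\[
\frac1{x-h[s,\eps](x)}=\frac1{x-h(x)}+\frac{\eps}{x-s}.
\]
This operation commutes with affine conjugation, as does \eqref{nf}. For
nonconstant $h$, define also the rational function
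\[
\nu_h(y)=-h'(y)\left(\frac{y-h^2(y)}{h(y)-h^2(y)}\right)^{2}.
\]

\begin{lemma}[New cycles]\label{new}
Let $h$ be a nonconstant rational map. Let $s,y\in\C$ satisfy $h(y)=s$ and
$h(s)\notin\{s,y\}$.
\begin{enumerate}
\item[(a)] Suppose that rational maps $h_k$ tend to $h$ uniformly near $s$ and
$y$ in the spherical metric, that $s_k\to s$, and that $0\ne\eps_k\to0$. Then
for large $k$ the map $h_k[s_k,\eps_k]$ has a $2$-cycle, tending to $\{s,y\}$,
whose multiplier $\mu_k$ satisfies $\eps_k\mu_k\to\nu_h(y)$.
\item[(b)] If $h\in X_m$ and $h'(y)\ne0$, then $\tilde h[\tilde s,\eps]$ has
such a cycle for all $(\tilde h,\tilde s,\eps)$ near $(h,s,0)$ with $\eps\ne0$.
If $\mu$ is its multiplier, then $\eps\mu$ is holomorphic in these parameters
across $\eps=0$. Its value there is $\nu_{\tilde h}(\tilde y)$, where
$\tilde y$ is the point of $\tilde h^{-1}(\tilde s)$ near $y$.
\end{enumerate}
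\end{lemma}

\begin{proof}
Put $g_k=h_k[s_k,\eps_k]$, $\eta=1/(x-h)$ and $\eta_k=1/(x-h_k)$. The points
$s,y$ are distinct and not fixed by $h$. So near them $\eta$ is holomorphic and
$\eta_k\to\eta$, and near $y$ we have $g_k\to h$. Substituting $x=s_k+\eps_ku$
gives
\[
g_k(s_k+\eps_ku)=s_k+\eps_ku-\frac{u}{1+u\,\eta_k(s_k+\eps_ku)}
\ \longrightarrow\ Y(u):=s-\frac{u}{1+u\,\eta(s)}.
\]
The map $Y$ is M\"obius and $Y(\infty)=h(s)\neq y$. So $y=Y(u_0)$ for some
$u_0\in\C$, and
\[
Y'(u_0)=-\frac1{(1+u_0\,\eta(s))^2}=-\left(\frac{y-h(s)}{s-h(s)}\right)^2,
\]
where the last fraction is $1$ if $h(s)=\infty$. Thus
$(h\circ Y)'(u_0)=\nu_h(y)$. Uniformly near $u_0$,
\begin{equation}\label{cycle}
g_k^2(s_k+\eps_ku)-(s_k+\eps_ku)\ \longrightarrow\ h(Y(u))-s .
\end{equation}
By Hurwitz's theorem the left side has a zero $u_k\to u_0$. This gives the
cycle. Differentiating at $u_k$ gives $\eps_k\mu_k-\eps_k\to\nu_h(y)$, which
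proves (a).

In (b), the left side of \eqref{cycle}, written for $\tilde h[\tilde s,\eps]$,
is holomorphic in $(u,\tilde h,\tilde s,\eps)$ near $(u_0,h,s,0)$, and the zero
$u_0$ is simple. Apply the implicit function theorem and differentiate as
before.
\end{proof}

For $h\in X_m$, let $P$ be the set of the $m^2$ finite fixed points of $h^2$,
and put $b_p=\operatorname{index}(h^2,p)$. For $I\subset\{1,\dots,m\}$ and
$J\subset P$, write $a_I=\sum_{i\in I}a_i$ and $b_J=\sum_{p\in J}b_p$.

\begin{lemma}[Choice of $h$]\label{generic}
A generic $h\in X_m$ has the following properties.
\begin{enumerate}
\item[(a)] $a_I\notin\{0,\frac12,1\}$ for all nonempty $I$. In particular
$\lambda_0,\dots,\lambda_m\notin\{0,\pm1\}$. Moreover, the $m+1$ numbers
$\lambda_i+1/\lambda_i$ are distinct.
\item[(b)] No $2$-cycle of $h$ has multiplier $0$.
\item[(c)] If $2\le|I|<m$ and $\{z_i:i\in I\}\subset J\subset P$, then
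$b_J\ne a_I^2/(2a_I-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition (a) removes finitely many hyperplanes, since
$\lambda_i=\lambda_j^{\pm1}$ means $a_i=a_j$ or $a_i+a_j=1$. Condition (b) is
Zariski open and holds for $x^m$.

For (c), fix $I$ and take the product, over all allowed $J$, of
\[
a_I^2-(2a_I-1)\,b_J=(1-b_J)\,a_I^2+b_J\,(1-a_I)^2 .
\]
The product is symmetric in the indices of the points of period $2$, so it is a
regular function on $X_m$. Evaluate it at an affine conjugate of $x^m$,
numbered so that the finite critical point is some $z_i$ with $i\in I$. This
point has $a_i=b_{z_i}=1$. The other $m-1$ finite fixed points of $h$ have
$a_j=-1/(m-1)$, and the other $m^2-1$ points of $P$ have $b_p=-1/(m^2-1)$. So
$0<a_I<1$ and $0\le b_J\le1$, and every factor is positive.
\end{proof}

Fix $h$ as in Lemma~\ref{generic}. For $s\in\PP^1$, let $\Theta(s)$ be the
multiset $\{\nu_h(y):h(y)=s\}$, with preimages counted with multiplicity. This
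defines a morphism $\Theta:\PP^1\to\operatorname{Sym}^m\PP^1=\PP^m$. Let
$E\subset\PP^1$ be the finite set consisting of the fixed points of $h^2$ and
the critical values of $h$.

\begin{lemma}[Choice of $s$]\label{theta}
We have $\nu_h(z_i)=-(1+\lambda_i)^2/\lambda_i$ for $0\le i\le m$. All but
finitely many $s\in\C\setminus E$ have the following properties.
\begin{enumerate}
\item[(a)] $\Theta^{-1}(\Theta(s))=\{s\}$, and $\Theta$ is an immersion at $s$.
\item[(b)] $\Theta(s)$ has no element in common with $\Theta(e)$ for any
$e\in E$.
\end{enumerate}
\end{lemma}

\begin{proof}
A M\"obius map $M$ satisfies $(Mx-My)^2=M'(x)M'(y)(x-y)^2$, and therefore
$\nu_{MhM^{-1}}\circ M=\nu_h$. So to evaluate $\nu_h(y)$ we may assume that
$y$, $h(y)$ and $h^2(y)$ are finite. There are three cases.
\begin{itemize}
\item If $h(y)$ is not fixed, then $\nu_h(y)$ is finite.
\item If $h(y)=z_i\ne y$, then as $x\to y$ the function $\nu_h(x)$ is
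asymptotic to a nonzero multiple of $h'(x)/(h(x)-z_i)^2$. So
$\nu_h(y)=\infty$.
\item If $y=z_i$, then
$\nu_h(y)=-\lambda_i\bigl(\frac{1-\lambda_i^2}{\lambda_i-\lambda_i^2}\bigr)^2
=-(1+\lambda_i)^2/\lambda_i$.
\end{itemize}
Since $\lambda_i\neq0$, it follows that
\[
\Theta(z_i)=\{-(\lambda_i+2+1/\lambda_i),\ \infty,\dots,\infty\},
\]
and no other $\Theta(s)$ contains $\infty$. In particular $\nu_h$ is not
constant, which gives (b). By Lemma~\ref{generic}(a), each $\{z_i\}$ is a whole
fibre of $\Theta$.

Let $\delta$ be the degree of the map induced by $\Theta$ from $\PP^1$ to the
normalization of its image, which is again $\PP^1$. This map is totally
ramified at $z_0,\dots,z_m$. The Riemann--Hurwitz formula gives
$(m+1)(\delta-1)\le2(\delta-1)$, so $\delta=1$. Thus $\Theta$ is birational
onto its image, which gives (a).
\end{proof}

\section{The induction step}\label{induction}

Assume Proposition~\ref{marked} in degree $m$. Then $\sigma$ is injective on a
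nonempty open subset of $X_m$, so its differential is generically injective by
the constant rank theorem. Hence a generic $h\in X_m$ is determined, has
$d_h\sigma$ injective, and satisfies Lemma~\ref{generic}. Fix such an $h$, and
fix $s$ as in Lemma~\ref{theta}.

\begin{claim}
For all small $\eps\ne0$, the map $h[s,\eps]$ lies in $X_{m+1}$ and is
determined.
\end{claim}

The Claim completes the induction. Indeed, $(h,s,\eps)$ are the coordinates of
$X_{m+1}$, with $s=z_{m+1}$ and $\eps=a_{m+1}$. A polynomial that vanishes for
generic $h$, all but finitely many $s$, and all small $\eps\neq0$ is zero. So
the determined maps are Zariski dense in $X_{m+1}$. They form a constructible
set, since the complement is a projection of
$\{(f,g):f\ne g,\ \sigma(f)=\sigma(g)\}$. A dense constructible set contains a
nonempty Zariski open set.

It remains to prove the Claim.

\step{Step 1. Local injectivity.}
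Let $(\tilde h,\tilde s,\eps)$ lie in a small neighbourhood $U$ of $(h,s,0)$,
with $\eps\ne0$. Recall that $s\notin E$. By the implicit function theorem,
$\tilde h[\tilde s,\eps]$ has $\binom m2$ \emph{old} $2$-cycles that continue
those of $h$. By Lemma~\ref{new}(b), it has $m$ \emph{new} ones, one for each
$y\in h^{-1}(s)$. These $\binom{m+1}2$ cycles are distinct. With the $m+2$
fixed points they account for all $(m+1)^2+1$ fixed points of the second
iterate, so $\tilde h[\tilde s,\eps]\in X_{m+1}$.

The map
\[
\Psi(\tilde h,\tilde s,\eps)=\bigl(\tilde a_1,\dots,\tilde a_m,\
\{\text{old multipliers}\},\ \{\eps\cdot\text{new multipliers}\},\ \eps\bigr)
\]
extends holomorphically to $U$. At $\eps=0$ it equals
$(\sigma(\tilde h),\Theta_{\tilde h}(\tilde s),0)$, where $\Theta_{\tilde h}$
is the map $\Theta$ of $\tilde h$. A tangent vector $(\dot h,\dot s,\dot\eps)$
at $(h,s,0)$ in the kernel of $d\Psi$ therefore has $\dot\eps=0$, then
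$\dot h=0$, and then $\dot s=0$. So $\Psi$ is injective if $U$ is small.

Since $s\notin E$, we have $0\notin\Theta(s)$. So, for small $U$, one constant
separates the moduli of the old multipliers from those of the new ones. Thus
$\sigma$ determines $\Psi$, and \emph{$\sigma$ is injective on
$U\cap\{\eps\ne0\}$}.

\step{Step 2. A limiting identity.}
Suppose the Claim fails. Then there are $0\ne\eps_k\to0$ and $g_k\in X_{m+1}$
with
\[
\sigma(g_k)=\sigma(h[s,\eps_k]),\qquad g_k\ne h[s,\eps_k].
\]
Write $g_k=h_k[s_k,\eps_k]$. Here $h_k$ is given by \eqref{nf}, with the same
$a_1,\dots,a_m$ as $h$ and with fixed points $w_{1,k}=0$,
$w_{2,k}=1,\dots,w_{m,k}$. We pass to subsequences freely. We shall show that
$(h_k,s_k)\to(h,s)$, contradicting Step~1.

Match the $2$-cycles of $g_k$ with those of $h[s,\eps_k]$ so that the
multipliers agree, and call them old or new accordingly. The points $w_{i,k}$
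and the points of the old cycles can be labelled $q_k(p)$, for $p\in P$, so that
\[
q_k(z_i)=w_{i,k},\qquad \operatorname{index}(g_k^2,q_k(p))\to b_p .
\]
The other finite fixed points of $g_k^2$ are $s_k$ and the points of the new
cycles. Their multipliers tend to $\infty$, so their indices tend to $0$.

Now suppose that, possibly after affine conjugations, $g_k\to G$ locally
uniformly outside a finite set, where $G$ is a nonconstant rational map with
$G^2\ne\mathrm{id}$. Then $g_k^2\to G^2$ outside a finite set. We may assume
that all fixed points of $g_k^2$ converge in $\PP^1$; say $q_k(p)\to q(p)$.
Apply \eqref{pf} to $g_k^2$ and let $k\to\infty$. This gives
\begin{equation}\label{limit}
\frac1{x-G^2(x)}=\sum_{p\in P,\ q(p)\ne\infty}\frac{b_p}{x-q(p)} .
\end{equation}

\step{Step 3. The points $w_{i,k}$ neither collide nor escape.}
Suppose that the ratio of the largest to the smallest distance among
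$w_{1,k},\dots,w_{m,k}$ tends to $\infty$. Translate one point of a closest
pair to $0$, and let $r_2\le\dots\le r_m$ be the moduli of the other points.
Then $r_m/r_2\to\infty$, so we may assume $r_{j+1}/r_j\to\infty$ for some $j$.
Divide the coordinate by $\sqrt{r_jr_{j+1}}$. Now $w_{i,k}\to0$ for $i$ in a
set $I$ with $2\le|I|<m$, and $w_{i,k}\to\infty$ for $i\notin I$. We may also
assume that $s_k$ converges in $\PP^1$.

By \eqref{nf}, $g_k\to G(x)=(1-1/a_I)\,x$ locally uniformly outside a finite
set. By Lemma~\ref{generic}(a), identity \eqref{limit} applies. Its residue at
$0$ reads
\[
\frac{a_I^2}{2a_I-1}=b_J,\qquad\text{where } J=q^{-1}(0)\supset\{z_i:i\in I\}.
\]
This contradicts Lemma~\ref{generic}(c).

So the ratio is bounded. Return to the original coordinate, where $w_{1,k}=0$
and $w_{2,k}=1$. We may assume that the $w_{i,k}$ converge to $m$ distinct
points of $\C$, and that $s_k\to s'\in\PP^1$.

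\step{Step 4. The limit of $h_k$ is $h$.}
By Step~3, $h_k$ tends to a map $G$ of degree $m$ with indices $a_0,\dots,a_m$,
and $g_k\to G$ locally uniformly outside a finite set. Since
$\lambda_0^2\ne1$, the point $\infty$ is a simple fixed point of $G^2$. So the
left side of \eqref{limit} has $m^2$ poles in $\C$, counted with multiplicity.
The right side has at most $m^2$ terms. Hence the $q(p)$ are finite and
distinct. They are the finite fixed points of $G^2$, and they are simple, with
indices $b_p$. Among them, the $q(z_i)$ are the fixed points of $G$. Thus
$G\in X_m$ and $\sigma(G)=\sigma(h)$. Since $h$ is determined, $G=h$.

We record two facts about the $2$-cycles of $g_k$.
\begin{itemize}
\item The old cycles have bounded multipliers, and their points tend to fixed
points of $h^2$.
\item The multipliers of the $m$ new cycles, multiplied by $\eps_k$, tend to
the multiset $\Theta(s)$.
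\end{itemize}

\step{Step 5. The limit of $s_k$ is $s$.}
Suppose first that $s'$ is a fixed point $z_i$ of $h$. Conjugate by
$x\mapsto(x-w_{i,k})/(s_k-w_{i,k})$ if $i\ge1$, and by $x\mapsto x/s_k$ if
$i=0$. Then $s_k$ becomes $1$. By \eqref{nf}, $h_k\to\rho x$ locally uniformly
on $\C^*$, with $\rho=\lambda_i$ or $\rho=1/\lambda_0$ respectively. Apply
Lemma~\ref{new}(a) to the map $\rho x$, the point $1$ and its preimage
$1/\rho$. It gives $2$-cycles of $g_k$ with
\[
\eps_k\mu_k\to-(1+\rho)^2/\rho=\nu_h(z_i)\ne0 .
\]
These cycles are new, since $\mu_k\to\infty$. So $\nu_h(z_i)$ lies in both
$\Theta(s)$ and $\Theta(z_i)$, contradicting Lemma~\ref{theta}(b).

Hence $s'$ is not fixed by $h$. In particular, $s'$ and its preimages are
finite. For each $y\in h^{-1}(s')$ with $y\ne h(s')$, Lemma~\ref{new}(a) gives
$2$-cycles of $g_k$ that tend to $\{s',y\}$, with $\eps_k\mu_k\to\nu_h(y)$.
They are new, since $h^2(y)\ne y$. So $\nu_h(y)\in\Theta(s)$.

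At least one such $y$ exists. Otherwise $\{s',h(s')\}$ would be a $2$-cycle
through a critical point, contrary to Lemma~\ref{generic}(b). So $\Theta(s')$
meets $\Theta(s)$, and $s'\notin E$ by Lemma~\ref{theta}(b). Therefore there
are $m$ distinct such points $y$, and they give all $m$ new cycles. Thus
$\Theta(s')=\Theta(s)$, and $s'=s$ by Lemma~\ref{theta}(a).

We have shown that $(h_k,s_k)\to(h,s)$, which contradicts Step~1. This proves
the Claim, and with it Proposition~\ref{marked} and Theorem~\ref{main}. \qed

\end{document}
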